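\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A simple proof of the ultrametric skeleton theorem via Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ultrametric skeleton theorem [Mendel, Naor 2013] finds in any compact metric probability space $(X,d,\mu)$ a subset of ultrametric distortion $O(1/\e)$ that carries a probability measure $\nu$ with $\nu(B(x,r))\le\mu(B(x,C_\e r))^{1-\e}$.
We prove it by an exchange argument: at each scale keep a heaviest subset that has no long chains, and use Hall's theorem to move the measure onto it.
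The proof needs no doubling assumption and no tree of clusters.
It also lowers the dilation $C_\e$ from $O(1/\e)$ [Mendel 2026] to $1+O(\e)$, which is optimal up to the implied constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A metric $\rho$ is an \emph{ultrametric} if $\rho(x,y)\le\max\{\rho(x,z),\rho(z,y)\}$ for any three points $x,y,z$.
A subset $U$ of a metric space $(X,d)$ has \emph{ultrametric distortion at most $D$} if some ultrametric $\rho$ on $U$ satisfies $d\le\rho\le Dd$ there.
We write $B(x,r)$ and $B^\circ(x,r)$ for the closed and open balls of $X$.
Mendel and Naor proved the following \emph{ultrametric skeleton theorem}.

\begin{theorem}[\cite{MN-hausdorff,MN-skeleton}]\label{thm:MN}
Let $\e\in(0,1)$, and let $\mu$ be a Borel probability measure on a compact metric space $(X,d)$.
There are a closed set $U\subseteq X$ of ultrametric distortion $O(1/\e)$ and a Borel probability measure $\nu$ supported on $U$ such that
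\[
\nu(B(x,r))\le\mu(B(x,C_\e r))^{1-\e}\qquad(x\in X,\ r\ge0),
\]
where the \emph{dilation} $C_\e$ depends only on $\e$.
\end{theorem}

This result belongs to the nonlinear Dvoretzky theory developed in~\cite{BFM,BLMN,MN07}.
Its consequences include Talagrand's majorizing measures theorem (see~\cite{MN-skeleton}) and the following statement about Hausdorff dimension.

\begin{corollary}[\cite{MN-hausdorff}]\label{cor:dim}
Let $X$ be a compact metric space with $\dim_H(X)\ge\alpha$, where $\alpha\in(0,\infty)$, and let $\e\in(0,1)$.
Then some closed $U\subseteq X$ has ultrametric distortion $O(1/\e)$ and $\dim_H(U)\ge(1-\e)\alpha$.
\end{corollary}

\subsection{A simple proof in compact spaces}
The original proof of Theorem~\ref{thm:MN} is long, and gives $C_\e=e^{O(1/\e^2)}$.
Mendel~\cite[Theorem~3]{Mendel22} found a much shorter one for \emph{$\lambda$-doubling} spaces, those in which every bounded set is covered by $\lambda$ sets of at most half its diameter.
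For every positive integer $t$ he obtained distortion $8t$ together with
\begin{equation}\label{eq:doubling}
\nu(B(x,r))\le\lambda^{2/t}\mu(B(x,(16t+1)r))^{1-1/t}.
\end{equation}
He conjectured that $C_\e=O(1/\e)$ is possible in all compact spaces, and recently proved this by refining the same method~\cite[Theorem~3.1]{Mendel26}.
There the factor $\lambda^{2/t}$ disappears, the distortion is $16t$, and the dilation is $33t$.
These two proofs are the simplest ones we know of.
We give a different and simpler argument, which proves more.

\begin{theorem}\label{thm:main}
Let $\mu$ be a Borel probability measure on a compact metric space $(X,d)$, and let $t\ge2$ be an integer.
Then $X$ has a closed subset $U$ with the following properties.
\begin{itemize}
\item $U$ has ultrametric distortion at most $8t$.
\item $U$ supports a Borel probability measure $\nu$ such that
\begin{equation}\label{eq:main}
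\nu(B(x,r))\le\mu\Bigl(B\Bigl(x,\Bigl(1+\frac4{t-1}\Bigr)r\Bigr)\Bigr)^{1-1/t}\qquad(x\in X,\ r\ge0).
\end{equation}
\end{itemize}
\end{theorem}

The dilation in~\eqref{eq:main} is at most $5$, and $\lambda\ge1$.
So Theorem~\ref{thm:main} contains both results just quoted, with their constants.
(For $t=1$ the right-hand side of~\eqref{eq:doubling} is $\lambda^2$, and a point mass will do.)
Taking $t=\lceil1/\e\rceil$ gives Theorem~\ref{thm:MN} with distortion $16/\e$ and $C_\e=1+8\e$.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:dim}.
Section~\ref{sec:remarks} shows that the term $4/(t-1)$ has the optimal order.

\subsection{Fragmentation and Hall's theorem}
The proofs in~\cite{Mendel22,Mendel26} start from Bartal's decomposition lemma~\cite{Bartal}, which grows a ball around an extremal center.
They iterate it to build a tree of clusters, track a potential along the tree, turn the potential into a flow, and extend the flow to a measure on the boundary of the tree.
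None of these steps occurs below.
The measure comes instead from the weighted form of Hall's marriage theorem.

\begin{lemma}[Hall's theorem~\cite{Hall,Gale}]\label{lem:hall}
Let $\sigma$ and $\tau$ be finite measures on finite sets $V$ and $W$, and let $E\subseteq V\times W$.
For $A\subseteq V$ put $N(A)=\{y\in W:(x,y)\in E\text{ for some }x\in A\}$.
If $\sigma(A)\le\tau(N(A))$ for every $A\subseteq V$, then some measure on $E$ has first marginal $\sigma$ and second marginal at most $\tau$.
\end{lemma}

Its usual short proof is recalled in Appendix~\ref{sec:hall}.
Here is how we use it.
Suppose that $X$ is finite, and at scale $R$ give each point $x$ the weight $\mu(\{x\})/\mu(B(x,R))^{1/t}$.
A set $A$ of diameter at most $R$ then weighs at most $\mu(A)^{1-1/t}$, which is the kind of bound we want for $\nu$.
Halving $R$ increases the weights.
The increase pays for breaking any given set into pieces of diameter $O(R)$, separated by gaps of order $R/t$.
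This is the random fragmentation of Naor and Tao~\cite{NT}.
It shows that enough weight survives in total, which is all that the Dvoretzky-type theorem for finite spaces requires.
A skeleton requires enough weight to survive \emph{near every set}.

Our observation is that a \emph{heaviest} fragmented subset has this property automatically.
If it were too light near a set $A$, we could replace its part near $A$ by a fragmentation of $A$ and gain weight.
The property is exactly Hall's condition.
Hence a measure bounded by the old weights can be moved, by a distance of order $R/t$, to a measure on the fragmented subset bounded by the new weights.
We do this once for each scale.

The same kind of exchange proves the classical fact, usually attributed to Berge, that an independent set of a graph can be matched into any maximum independent set disjoint from it.
We finish by approximating compact spaces by finite ones, as was done for a covering version of Theorem~\ref{thm:MN} in~\cite[Lemma~2.1]{MN-hausdorff}.

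\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \emph{$\delta$-chain} is a finite sequence of points in which consecutive points are at distance at most $\delta$.
We use the standard fact that $U$ has ultrametric distortion at most $D$ if and only if
\begin{equation}\label{eq:chain}
d(x_0,x_m)\le D\max_{1\le j\le m}d(x_{j-1},x_j)\qquad\text{for all }m\ge1\text{ and }x_0,\dots,x_m\in U.
\end{equation}
Necessity follows by iterating the ultrametric inequality.
For sufficiency, let $\rho(x,y)$ be $D$ times the infimum of those $\delta$ for which a $\delta$-chain in $U$ joins $x$ to $y$.
Then $d\le\rho\le Dd$, and concatenating chains shows that $\rho$ is an ultrametric.

Rescale so that $\diam(X)\le1$, and put $\delta_k=2^{-k}$ for $k\ge0$.
Until the last step of the proof, assume that $\mu$ has finite support $U_0$.
Define measures $w_k$ supported on $U_0$ by
\[
w_k(\{x\})=\frac{\mu(\{x\})}{\mu(B(x,(2t+2)\delta_k))^{1/t}}\qquad(x\in U_0).
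\]
Then $w_0=\mu$, and
\begin{equation}\label{eq:small}
w_k(A)\le\mu(A)^{1-1/t}\qquad\text{whenever }\diam(A)\le(2t+2)\delta_k,
\end{equation}
because for $x\in A$ the ball in the denominator contains $A$.
Call a set \emph{$k$-fragmented} if the two ends of every $\delta_k$-chain in it are at distance at most $4t\delta_k$.

The first lemma is the fragmentation lemma of Naor and Tao~\cite[Lemma~2.1]{NT}, averaged over the radius as in~\cite{MN07}.
The random clustering behind it goes back to~\cite{CKR}.

\begin{lemma}\label{lem:frag}
For every $k\ge0$, every $A\subseteq U_0$ has a $k$-fragmented subset $F$ with $w_{k+1}(F)\ge w_k(A)$.
\end{lemma}

\begin{proof}
Choose independently a uniform $i\in\{t+1,\dots,2t\}$ and points $z_1,z_2,\dots$ with law $\mu$.
For $x\in A$ let $n(x)$ be the least $n$ with $d(x,z_n)\le(i+1)\delta_k$; it exists almost surely.
Put
\[
F=\{x\in A:\ d(x,z_{n(x)})\le i\delta_k\}.
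\]
If $x,y\in F$ and $d(x,y)\le\delta_k$, then $d(y,z_{n(x)})\le(i+1)\delta_k$.
So $n(y)\le n(x)$, and by symmetry $n(y)=n(x)$.
Thus every $\delta_k$-chain in $F$ lies in one ball of radius $i\delta_k\le2t\delta_k$, and $F$ is $k$-fragmented.

Fix $x\in A$ and write $b_j=\mu(B(x,j\delta_k))$.
Given $i$, the law of $z_{n(x)}$ is $\mu$ conditioned on $B(x,(i+1)\delta_k)$.
By the AM--GM inequality,
\[
\Pr[x\in F]=\frac1t\sum_{j=t+1}^{2t}\frac{b_j}{b_{j+1}}
\ge\Bigl(\frac{b_{t+1}}{b_{2t+1}}\Bigr)^{1/t}
\ge\Bigl(\frac{b_{t+1}}{b_{2t+2}}\Bigr)^{1/t}
=\frac{w_k(\{x\})}{w_{k+1}(\{x\})}.
\]
Hence the expectation of $w_{k+1}(F)$ is at least $w_k(A)$.
\end{proof}

Now define $U_0\supseteq U_1\supseteq\cdots$ by the following rule:
\begin{center}
\emph{$U_{k+1}$ is a $k$-fragmented subset of $U_k$ of maximum $w_{k+1}$-measure.}
\end{center}

\begin{lemma}\label{lem:exchange}
For $A\subseteq U_k$, let $N(A)$ be the set of points of $U_{k+1}$ at distance at most $\delta_k$ from some point of $A$.
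Then $w_k(A)\le w_{k+1}(N(A))$.
\end{lemma}

\begin{proof}
Take $F\subseteq A$ from Lemma~\ref{lem:frag}.
The sets $F$ and $U_{k+1}\setminus N(A)$ are $k$-fragmented, and all distances between them exceed $\delta_k$.
So they are disjoint, and their union is a $k$-fragmented subset of $U_k$.
This union is no heavier than $U_{k+1}$, whence $w_{k+1}(N(A))\ge w_{k+1}(F)\ge w_k(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $C=1+4/(t-1)$.

\smallskip\noindent\emph{The measure.}
We define probability measures $\nu_k\le w_k$ supported on $U_k$, starting from $\nu_0=\mu$.
Given $\nu_k$, apply Lemma~\ref{lem:hall} to $\nu_k$ on $U_k$ and $w_{k+1}$ on $U_{k+1}$, with $E$ the set of pairs at distance at most $\delta_k$.
Its hypothesis holds by Lemma~\ref{lem:exchange}.
Let $\nu_{k+1}$ be the resulting second marginal.
No mass moves farther than $\delta_k$, so
\begin{equation}\label{eq:move}
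\nu_{k+1}(B(x,r))\le\nu_k(B(x,r+\delta_k))\qquad(x\in X,\ r\ge0).
\end{equation}
Once $\delta_k$ is less than every nonzero distance in $U_0$, no mass moves at all.
Let $\nu$ be the eventual value of $\nu_k$, and let $U=\supp\nu\subseteq\bigcap_kU_k$.

\smallskip\noindent\emph{The distortion.}
Given a chain in $U$ whose longest step is $s>0$, choose $k\ge0$ with $s\le\delta_k<2s$.
It is a $\delta_k$-chain in $U_{k+1}$, so its ends are at distance at most $4t\delta_k<8ts$.
This gives~\eqref{eq:chain} with $D=8t$.

\smallskip\noindent\emph{The balls.}
Inequality~\eqref{eq:main} is trivial for $r\ge1$.
For $0<r<1$ choose $k\ge0$ with $r\le(t-1)\delta_k<2r$.
Then $r+2\delta_k\le(t+1)\delta_k$ and $r+2\delta_k\le Cr$.
Since $\sum_{j\ge k}\delta_j=2\delta_k$,
\[
\nu(B(x,r))\stackrel{\eqref{eq:move}}{\le}\nu_k(B(x,r+2\delta_k))
\le w_k(B(x,r+2\delta_k))
\stackrel{\eqref{eq:small}}{\le}\mu(B(x,Cr))^{1-1/t}.
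\]
This proves the theorem for finitely supported $\mu$ and $r>0$.

\smallskip\noindent\emph{The general case.}
For arbitrary $\mu$, let $\mu_n$ be its image under a Borel map $X\to X$ that has finite range and moves each point by at most $1/n$.
Let $\eta_n$ be the measure that the construction above produces from $\mu_n$.
As $X$ is compact, we may pass to a subsequence along which $\eta_n$ converges weakly to a probability measure $\nu$.
Thus $\nu(G)\le\liminf_n\eta_n(G)$ for every open $G$ (see~\cite[Theorems~2.1 and~5.1]{Billingsley}).

Put $U=\supp\nu$.
Any open ball centered in $U$ meets $\supp\eta_n$ for all large $n$.
So each point of $U$ is a limit of points $y_n\in\supp\eta_n$, and~\eqref{eq:chain} passes to $U$ with $D=8t$.
Finally, for $s>r\ge0$,
\[
\nu(B(x,r))\le\liminf_n\eta_n(B^\circ(x,s))
\le\lim_n\mu(B(x,Cs+1/n))^{1-1/t}
=\mu(B(x,Cs))^{1-1/t}.
\]
Letting $s$ decrease to $r$ gives~\eqref{eq:main}.
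\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
This deduction is the one in~\cite{MN-skeleton}.
Let $t=\lfloor1/\e\rfloor+1$ and $\beta=(1-\e)\alpha/(1-1/t)$, so that $0<\beta<\dim_H(X)$.
By Frostman's lemma for compact metric spaces~\cite{Howroyd,Mattila}, there are a Borel probability measure $\mu$ on $X$ and $K<\infty$ with $\mu(B(x,r))\le Kr^\beta$ for all $x\in X$ and $r>0$.
Theorem~\ref{thm:main} gives a closed set $U$ of distortion at most $8t\le16/\e$, supporting a probability measure $\nu$ with
\[
\nu(B(x,r))\le(5^\beta K)^{1-1/t}\,r^{(1-\e)\alpha}.
\]
By the mass distribution principle~\cite{Mattila}, $\dim_H(U)\ge(1-\e)\alpha$.
\end{proof}

\section{Remarks}\label{sec:remarks}

The dilation in Theorem~\ref{thm:main} cannot be less than $1+1/(16t)$, even in doubling spaces.
Let $X$ be a circle of length $2$ with the arc metric and the uniform probability measure, so that $\mu(B(x,r))=\min\{r,1\}$.
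Suppose that a closed set $U$ of ultrametric distortion at most $D$ supports a probability measure $\nu$ with $\nu(B(x,r))\le\mu(B(x,Cr))^\theta$ for all $x$ and $r$, where $\theta>0$.
We claim that
\[
C\ge1+\frac1{2D}.
\]
By~\eqref{eq:chain}, $U\ne X$.
Let $g$ be the length of a longest arc of $X\setminus U$, and put $r=1-g/2$.
The complement of this arc is a closed ball of radius $r$ and of $\nu$-measure $1$, so $Cr\ge1$.
The antipode of a point of $U$ is within $g/2$ of $U$, so $\diam(U)\ge r$.
For every $s>g$, any two points of $U$ are joined by an $s$-chain in $U$, so~\eqref{eq:chain} gives $\diam(U)\le Dg=2D(1-r)$.
Therefore $r\le2D/(2D+1)$, and the claim follows.
The distortion $O(t)$ is also of optimal order, by the examples of~\cite{BLMN}; see~\cite[\S1.1]{MN-skeleton}.

With further work, the tree construction yields a skeleton whose measure is bounded from below on balls as well as from above~\cite[Theorem~1.1]{Mendel26}.
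The argument here addresses only the upper bound, which is the one in Theorem~\ref{thm:MN} and in~\eqref{eq:doubling}.

\appendix
\section{}\label{sec:hall}

We include the standard augmenting path proof of Hall's theorem.

\begin{proof}[Proof of Lemma~\ref{lem:hall}]
Among the measures $\pi$ on $E$ whose marginals satisfy $\pi_1\le\sigma$ and $\pi_2\le\tau$, take one of largest total mass.
Suppose that $\pi_1(\{v\})<\sigma(\{v\})$ for some $v\in V$.
On the disjoint union of $V$ and $W$, draw an arc $x\to y$ for each $(x,y)\in E$, and also the arc $y\to x$ if $\pi(\{(x,y)\})>0$.
Let $A$ consist of $v$ and the points of $V$ reachable from it.
Every $y\in N(A)$ is reachable from $v$, and satisfies $\pi_2(\{y\})=\tau(\{y\})$.
Otherwise, alternately adding and subtracting a small mass along a simple path from $v$ to $y$ would increase the total mass of $\pi$.
By the definition of $A$, all the mass that $N(A)$ receives comes from $A$.
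Hence $\tau(N(A))=\pi_2(N(A))=\pi_1(A)<\sigma(A)$, contrary to the hypothesis.
\end{proof}

\end{document}
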